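\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\hT}{\tilde{T}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\car}{\stackrel{\simeq}{\longrightarrow}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

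\title[Hecke algebras and affine Schubert varieties]{Hecke algebras and normality of affine Schubert varieties in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF$ be the affine flag variety of a split simply connected simple group over a subfield of $\Fp$. By a theorem of Schmidt, Demazure operators turn the equivariant $K'$-theory of $\cF$ into the regular module of the mod $p$ Iwahori-Hecke algebra. We give a short proof, valid with integral coefficients. It includes an elementary proof of the one deep input, the normality of affine Schubert varieties.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a split simply connected simple group with affine Weyl group $W$, and let $k\subseteq\Fp$ be a field. The Iwahori-Hecke algebra of $G$ over a $p$-adic field, with coefficients in $k$, has all its parameters equal to zero. It is therefore the base change $\sH_k$ of the ring $\sH=\bigoplus_{w\in W}\bbZ Y_w$ in which $Y_wY_s=Y_{\max(w,ws)}$ for each simple reflection $s$.

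\vskip8pt

Let $\cF$ be the affine flag variety of $G$ over $k$, with its Schubert varieties $S_w$, and let $\hT$ be a maximal torus of $G$ extended by loop rotations. Schmidt \cite[3.3]{Schmidt} proved that the Demazure operators define a right Hecke action on $\bbK'_{\hT}(\cF)=K'_{\hT}(\cF)\otimes k$, and that
$$\sH_{k[\hT]}\car\bbK'_{\hT}(\cF),\qquad Y_w\mapsto[\cO_{S_w}]$$
is an isomorphism of right modules which specialises to $\sH_k\simeq\bbK'(\cF)$. This note gives a simpler proof, over $\bbZ$ and for every closed subgroup of $\hT$ (Theorem \ref{thm-main}).

\vskip8pt

The substance of the theorem is the formula $D_s[\cO_{S_w}]=[\cO_{S_{\max(w,ws)}}]$. In \cite{Schmidt} it is deduced from the theorem of Faltings \cite{Faltings}, \cite{PR} that Schubert varieties are normal with rational singularities. Only normality is needed. Over $\bbZ$ it is even equivalent to the formula, so that quoting it would only move the difficulty. We prove it in section 2, in two steps. First, a function on the normalization of $S_w$ near the base point extends to a function on the whole big cell whose pull-back to any normal variety is regular. The extension is explicit: raise to a $p$-power, extend, and extract the root monomial by monomial. Secondly, any homogeneous function of this kind is a polynomial. The reason is that it is invariant under a congruence subgroup of $G(k[t^{-1}])$, and this can be tested on copies of $\SL_2$.

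\vskip8pt

Section 3 derives Schmidt's theorem in about a page. The Hecke relations are inherited from the regular module. The central extension of the loop group, the Picard group of $\cF$, the projective bundle theorem and the case-by-case check of the braid relations, all used in \cite{Schmidt}, do not occur.

\vskip8pt

Let us compare with earlier proofs of normality. The division into two steps is due to Faltings. His first step uses the Frobenius splitting of Mehta-Ramanathan \cite{MR}, in the manner of \cite{MS} and \cite{Mathieu}, and requires a line bundle of degree one on all Schubert curves. Cass-Louren\c{c}o \cite{CL} use inversion of adjunction for globally $+$-regular varieties instead. We keep the splitting, but obtain it from an identity between $2\times2$ matrices, of a kind familiar from geometric crystals \cite{BeKa}. Faltings' second step lifts to characteristic zero and appeals to Kac-Moody theory. Louren\c{c}o \cite{Lourenco}, whose work is the closest to ours, replaces this by a presentation of the distribution algebra of the loop group. The idea of reducing to $\SL_2$, where one meets normal complete intersections, is taken from his paper. We carry it out with groups of $k$-points, so that a classical argument of Steinberg \cite{Steinberg} and Stein \cite{Stein} suffices. The tools of section 3 are standard: see \cite[5.5]{CG} for the cell argument and \cite{Brion} for the argument with $\bP^1$-fibrations. For Demazure operators in the finite and the complex Kac-Moody case we refer to \cite{Demazure} and \cite{KK}.

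\section{Loop groups and their Schubert varieties}

\subsection{Notation}

Let $T\subset G$ be a split maximal torus over $k$ and let $U^\pm$ be the unipotent radicals of two opposite Borel subgroups containing it. Let $\alpha_1,\dots,\alpha_l$ be the simple roots and $\theta$ the highest root. Each root $\beta$ gives an embedding $\iota_\beta:\SL_2\to G$ and a root group $x_\beta(c)=\iota_\beta\mat1c01$. The loop group $LG$ is the functor $A\mapsto G(A((t)))$. We put $z=t^{-1}$ and define $\iota_i:\SL_2\to LG$ by
$$\iota_i=\iota_{\alpha_i}\quad(1\leq i\leq l),\qquad \iota_0\mat abcd=\iota_{-\theta}\mat a{bt}{cz}d.$$
Write $x_i(c)$, $y_i(c)$, $h_i(u)$ for the images under $\iota_i$ of $\mat1c01$, $\mat10c1$, $\mat u00{u^{-1}}$. For $i\neq j$ the groups $x_i$ and $y_j$ commute. As $G$ is simply connected, $h_1,\dots,h_l$ define an isomorphism $\bG_m^l\simeq T$.

\vskip8pt

Let $\cB\subset LG$ be the Iwahori subgroup attached to $TU^+$, let $\cP_0,\dots,\cP_l$ be the minimal parahoric subgroups properly containing it, and let $s_0,\dots,s_l\in W$ be the simple reflections. The quotients $\cF=LG/\cB$ and $\cF_i=LG/\cP_i$ are ind-projective. They carry an action of $\hT=\bG_m\times T$, where $\bG_m$ rescales $t$. The Schubert variety $S_w$ is the reduced closure of the cell $C_w=\cB w\cB/\cB$. We use the following basic facts, none of which depends on normality. See \cite{Faltings} and \cite[\S8]{PR}, and for (d) also \cite[Thm. 2.3.1]{dCHL}.

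\begin{itemize}
\item[(a)] The cells $C_w$ partition $\cF$, each is an affine space of dimension $\ell(w)$ with linear $\hT$-action, and $S_w=\bigcup_{v\leq w}C_v$.
\item[(b)] The map $\iota_i$ induces $\bP^1\simeq\cP_i/\cB$, and $\pi_i:\cF\to\cF_i$ is a $\bP^1$-bundle. If $v<vs_i$, then $\pi_i$ is an immersion on $C_v$ and $\pi_i^{-1}\pi_i(C_v)=C_v\cup C_{vs_i}$.
\item[(c)] For any word $\bi=(i_1,\dots,i_n)$ in $0,\dots,l$, the Bott-Samelson variety $Z_\bi=\cP_{i_1}\times^\cB\cdots\times^\cB\cP_{i_n}/\cB$ is an iterated $\bP^1$-bundle. If $\bi$ is a reduced word for $w$, then the product map $f_\bi:Z_\bi\to\cF$ has image $S_w$ and is an isomorphism over $C_w$.
\item[(d)] Let $G[z]$ be the functor $A\mapsto G(A[z])$. The subgroup $\Omega=\{g\in G[z]: g(0)\in U^-\}$ maps to $\cF$ by an open immersion.
\end{itemize}

We identify $\Omega$ with its image, the big cell. The formation of $S_w$ commutes with field extensions, and normality descends along them. So {\it for the rest of this section we assume $k=\Fp$}.

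\subsection{Polynomial loops}

Fix an embedding $G\subset\SL_N$. A function $\phi:\Omega(k)\to k$ will be called
\begin{itemize}
\item {\it polynomial} if $\phi(g)$ is a polynomial in the coefficients of the entries of $g$;
\item {\it weakly regular} if its pull-back along every morphism $Y\to\Omega$, with $Y$ normal and of finite type over $k$, is regular;
\item {\it homogeneous of degree} $e\geq0$ if $\phi(g(cz))=c^e\phi(g(z))$ for all $c\in k^\times$.
\end{itemize}
The same terms apply to $G[z]$. The regular functions on a closed subvariety of $\Omega$ are the restrictions of the polynomial ones.

\begin{lemma}\label{lem-sl2}
The scheme $X_m\subset\SL_2[z]$ of matrices with entries of degree $\leq m$ is normal.
\end{lemma}
\begin{proof}
The condition $ad-bc=1$ amounts to $2m+1$ equations on $\bA^{4m+4}$. Consider a point at which some entry, say $a$, has degree exactly $m$. Since $a$ and $b$ are coprime, every polynomial of degree $\leq2m$ has the form $ad'-bc'$ with $c',d'$ of degree $\leq m$. By the Jacobian criterion, $X_m\setminus X_{m-1}$ is smooth of dimension $2m+3$; here $X_{-1}=\emptyset$. By induction, $X_m$ has dimension $2m+3$. It is thus a complete intersection whose singular locus has codimension $\geq2$, and Serre's criterion applies.
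\end{proof}

In the rest of this subsection, $i$ and $j$ run through $1,\dots,l$. Put $G_i=\iota_i(\SL_2)$. Since $k[z]$ is Euclidean, $G(k[z])$ is generated by its root groups \cite[\S8]{Steinberg}, and hence by the groups $x_i(k[z])$ and $y_i(k[z])$. Let $e\geq0$ and $R=k[z]/(z^{e+1})$.

\begin{lemma}\label{lem-congruence}
The kernel of $G(k[z])\to G(R)$ is the smallest normal subgroup $\cN$ which contains the kernels of all the maps $G_i(k[z])\to G_i(R)$.
\end{lemma}
\begin{proof}
Put $\Gamma=G(k[z])/\cN$. We must show that $\rho:\Gamma\to G(R)$ is injective. Let $U_i^\pm\subset U^\pm$ be the product of the root groups other than that of $\pm\alpha_i$. It is normalized by $G_i$. If $V$ is one of $G_i$, $U^\pm$, $U_i^\pm$, then $V(k[z])\to V(R)$ is onto. Its kernel lies in $\cN$, because each root group is $G(k)$-conjugate into some $G_j$. Thus $V(R)$ is a subgroup of $\Gamma$ on which $\rho$ is injective, and the action of its normalizer on it can be computed in $G(R)$.

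For $u\in R^\times$, the element $h_i(u)\in G_i(R)\subset\Gamma$ normalizes $G_i(R)$ and $U_i^\pm(R)$. So it normalizes every $x_\beta(R)$, hence every $G_j(R)$, and therefore it commutes with every $h_j(u')$. These elements thus generate a copy of $T(R)$ in $\Gamma$.

Put $J=zR$ and write $V(J)=\ker(V(R)\to V(k))$, also for $V=T$. The map $\rho$ is injective on the subset $\Sigma=U^-(J)\,T(J)\,U^+(J)$ of $\Gamma$. From $G_i(J)=y_i(J)h_i(1+J)x_i(J)$ we get
$$\Sigma=U_i^-(J)\cdot\big(G_i(J)T(J)\big)\cdot U_i^+(J).$$
The group $G_i(R)$ normalizes all three factors. For the middle one, note that its commutators with $T(J)$ lie in $G_i(R)$ and are trivial modulo $J$. Hence $\Sigma$ is stable under conjugation by $\Gamma$, and $\Delta=\{\gamma\in\Gamma:\gamma\Sigma=\Sigma\}$ is a normal subgroup contained in $\Sigma$. It contains each $y_i(J)$ and so also the conjugate $x_i(J)$. As $R=k\oplus J$, it follows that $\Gamma=\Delta\, G(k)$. Finally, suppose $\rho(\delta g)=1$ with $\delta\in\Delta$ and $g\in G(k)$. Reduction modulo $J$ gives $g=1$, and then $\delta=1$ because $\delta\in\Sigma$.
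\end{proof}

\begin{prop}\label{prop-polynomial}
A homogeneous weakly regular function $\phi$ on $\Omega$ is polynomial.
\end{prop}
\begin{proof}
Let $e$ be the degree of $\phi$. As $U^-$ is an affine space and closed in $G$, there is a morphism of varieties $\nu:G\to U^-$ which is the identity on $U^-$. Composing with the retraction $g\mapsto g\,g(0)^{-1}\nu(g(0))$, we extend $\phi$ to a weakly regular function of degree $e$ on $G[z]$.

For any $i_1,\dots,i_n$ and any $m$, the function
$$(M_1,\dots,M_n)\mapsto\phi\big(\iota_{i_1}(M_1)\cdots\iota_{i_n}(M_n)\big)$$
is regular on $X_m^n$, since this scheme is normal by \ref{lem-sl2}. It has degree $e$, whereas the coefficient of $z^r$ in a matrix entry has degree $r\geq0$. So it is a polynomial in the coefficients with $r\leq e$, and depends only on the matrices modulo $z^{e+1}$. Consequently $\phi(g\gamma g')=\phi(gg')$ whenever $g,g'\in G(k[z])$ and $\gamma\in\ker(G_i(k[z])\to G_i(R))$. By \ref{lem-congruence}, $\phi(g)$ depends only on the image $\bar g\in G(R)$.

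Consider the $k$-variety $\Omega_e=\{g\in G(R):g(0)\in U^-\}$. Multiplication identifies it with the affine space $U^-(R)\times T(J)\times U^+(J)$. By $T\simeq\bG_m^l$ and the identity
$$h_i(u)=x_i(u)\,y_i(-u^{-1})\,x_i(u)\,x_i(-1)\,y_i(1)\,x_i(-1),$$
its points can be written as products of root elements, in a fixed order, with parameters in $R$ which depend regularly on the point. Replacing each parameter by its representative of degree $\leq e$ gives a morphism $\lambda:\Omega_e\to\Omega$ which is a section of $g\mapsto\bar g$. Now $\phi\circ\lambda$ is regular, and $\phi(g)=(\phi\circ\lambda)(\bar g)$ for all $g\in\Omega(k)$.
\end{proof}

\subsection{Bott-Samelson varieties}

Let $\bi=(i_1,\dots,i_n)$ be any word in $0,\dots,l$. Let $V_\bi$ be the affine variety $f_\bi(Z_\bi)\cap\Omega$ and put $A_\bi=\cO(f_\bi^{-1}\Omega)$. The open chart
$$\bA^n\hookrightarrow Z_\bi,\qquad(a_1,\dots,a_n)\mapsto[y_{i_1}(a_1),\dots,y_{i_n}(a_n)]$$
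lies in $f_\bi^{-1}\Omega$, so that
$$\cO(V_\bi)\subseteq A_\bi\subseteq k[a_1,\dots,a_n].$$
These rings are graded by loop rotation: $a_j$ has degree $1$ if $i_j=0$ and degree $0$ otherwise. The ring $A_\bi$ is integrally closed, since $Z_\bi$ is smooth.

\begin{lemma}\label{lem-power}
For each $\psi\in A_\bi$ there is a power $q$ of $p$ with $\psi^q\in\cO(V_\bi)$. In particular, $\psi$ is constant on the fibres of $f_\bi$.
\end{lemma}
\begin{proof}
We show by induction that the nonempty fibres of $f_\bi$ are connected. Write $\bi=(\bj,i)$. The fibre over $x\in\cF(k)$ is $f_\bj^{-1}(L)$, where $L=\pi_i^{-1}\pi_i(x)\simeq\bP^1$. The image of $f_\bj$ is a closed union of cells, so by (b) it meets $L$ in the empty set, a point or all of $L$. As $f_\bj$ is proper with connected fibres, the claim follows.

By Stein factorization, $\Spec A_\bi\to V_\bi$ is finite and bijective on $k$-points, hence a universal homeomorphism. In characteristic $p$, a power of Frobenius factors through any finite universal homeomorphism of varieties \cite[Prop. 6.6]{Kollar}. This is the assertion.
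\end{proof}

We say that a rational top form on a smooth variety {\it has no zeros} if it is locally $\omega/g$, with $\omega$ a generator of the canonical sheaf and $g$ a regular function.

\begin{lemma}\label{lem-form}
The form $\eta_\bi=\frac{da_1}{a_1}\wedge\dots\wedge\frac{da_n}{a_n}$ has no zeros on $Z_\bi$.
\end{lemma}
\begin{proof}
We use induction on $n$. Write $\bi=(i,\bj)$, so that $Z_\bi=\cP_i\times^\cB Z_\bj$ and $Z_\bj$ has the coordinates $a_2,\dots,a_n$. The elements $b(u)=\iota_i\mat u10{u^{-1}}$ of $\cB$ satisfy
$$b(u)\,y_i(a)=y_i\Big(\frac a{u(u+a)}\Big)\,b(u+a),\qquad b(u)\,y_j(a)=y_j(u^{m_j}a)\,b(u)\quad(j\neq i)$$
with integers $m_j$. For fixed $u$, the first substitution multiplies $da/a$ by $u/(u+a)$, and the second preserves it. Moving $b(u)$ through the word $\bj$, we see that it acts on $a_2,\dots,a_n$ by a triangular substitution. The factors telescope to
$$b(u)^*\eta_\bj=\frac u{u+\sigma}\,\eta_\bj,\qquad\text{where }\sigma=\sum_{r\geq2,\ i_r=i}a_r.$$
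Locally on $Z_\bj$ write $\eta_\bj=\omega/g$ as above. Since $b(1)$ is an automorphism of $Z_\bj$, the form $b(1)^*\eta_\bj$ has no zeros either. So $(1+\sigma)g$ is regular, and hence so is $\sigma g$.

The variety $Z_\bi$ is covered by two copies of $\bA^1\times Z_\bj$, embedded by
$$(a_1,\zeta)\mapsto[y_i(a_1),\zeta]\qquad\text{and}\qquad(u,\zeta)\mapsto\big[\iota_i\mat u1{-1}0,\zeta\big].$$
On the first, $\eta_\bi=da_1\wedge\omega/(a_1g)$. On the second, the identity $\iota_i\mat u1{-1}0=y_i(-u^{-1})\,b(u)$ gives
$$\eta_\bi=-\frac{du}u\wedge b(u)^*\eta_\bj=-\frac{du\wedge\omega}{ug+\sigma g}.$$
Both denominators are regular.
\end{proof}

In multi-index notation, define an additive operator on $k[a_1,\dots,a_n]$ by
$$\kappa\Big(\sum_\mu c_\mu a^\mu\Big)=\sum_\mu c_{p\mu}^{1/p}\,a^\mu.$$
It satisfies $\kappa(\psi^p)=\psi$, divides degrees by $p$, and commutes with setting variables equal to zero.

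\begin{cor}\label{cor-split}
One has $\kappa(A_\bi)\subseteq A_\bi$.
\end{cor}
\begin{proof}
The Cartier operator $C$ on rational top forms of a smooth variety preserves regularity on any open set and satisfies $C(g^p\omega)=g\,C(\omega)$. Its expression in coordinates is $C(\psi\eta_\bi)=\kappa(\psi)\eta_\bi$, cf. \cite[1.3]{BK}. Let $\psi\in A_\bi$. Locally on $f_\bi^{-1}\Omega$, write $\eta_\bi=\omega/g$ by \ref{lem-form}. Then $\kappa(\psi)\,\omega=g\,C(\psi\omega/g)=C(g^{p-1}\psi\,\omega)$ is regular.
\end{proof}

\subsection{Normality}

\begin{thm}[Faltings]\label{thm-normal}
Every Schubert variety $S_w$ is normal.
\end{thm}
\begin{proof}
The non-normal locus is closed and $\cB$-stable. If it is nonempty, it contains the base point by (a). So it suffices to prove that $S_w\cap\Omega$ is normal. We show that $A_\bi=\cO(V_\bi)$ for a reduced word $\bi$ of $w$.

Let $\psi\in A_\bi$ be homogeneous of degree $e$. By \ref{lem-power} we have $\psi^{p^r}=f_\bi^*P$ for some $r$ and some polynomial function $P$ on $\Omega$, which we may take homogeneous of degree $p^re$. For {\it every} word $\bj$ put
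$$\phi_\bj=\kappa^r(f_\bj^*P).$$
By \ref{cor-split} this is an element of $A_\bj$. It has degree $e$, and $\phi_\bi=\psi$. If $\bj'$ is a subword of $\bj$, then inserting $1$ at the omitted places embeds $Z_{\bj'}$ into $Z_\bj$ over $\cF$. On the charts this sets the omitted variables equal to zero, so $\phi_\bj$ restricts to $\phi_{\bj'}$. Any two words are subwords of a third, and $\phi_\bj$ is constant on the fibres of $f_\bj$. Hence there is a unique function $\phi:\Omega(k)\to k$ with $\phi\circ f_\bj=\phi_\bj$ for all $\bj$. It is homogeneous of degree $e$.

We check that $\phi$ is weakly regular. Let $g:Y\to\Omega$ be a morphism from an irreducible normal variety. The generic point of $Y$ maps to some cell $C_v$, and then $Y$ maps to $S_v$. Apply (c) and \ref{lem-power} to a reduced word of $v$. They show that $\phi\circ g$ is regular on the dense open set $g^{-1}(C_v)$, and that $(\phi\circ g)^q$ is regular on $Y$ for some power $q$ of $p$. As $Y$ is normal, the restriction of $\phi\circ g$ to $g^{-1}(C_v)$ extends to a regular function on $Y$. This extension equals $\phi\circ g$, because the two have the same $q$-th power.

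By \ref{prop-polynomial}, $\phi$ is polynomial. Therefore $\psi=f_\bi^*\phi$ lies in $\cO(V_\bi)$.
\end{proof}

Remark: Simple connectedness is essential in \ref{prop-polynomial}. For ${\rm PGL}_2$ in characteristic $2$, almost all Schubert varieties fail to be normal \cite[Thm. 1.1]{HLR}.

\section{Equivariant $K$-theory}

\subsection{Schubert classes}

Let $k$ again be any subfield of $\Fp$, and let $H\subseteq\hT$ be a closed subgroup. For an $H$-variety $X$ we write $K'_H(X)$ for the Grothendieck group of equivariant coherent sheaves. It is a module over $\bbZ[H]:=\bbZ[X^*(H)]=K'_H(\Spec k)$. Put
$$K'_H(\cF)=\varinjlim_X K'_H(X),$$
where $X$ runs through the finite unions of Schubert varieties and the transition maps are direct images.

\begin{prop}\label{prop-basis}
The classes $[\cO_{S_w}]$, $w\in W$, form a $\bbZ[H]$-basis of $K'_H(\cF)$.
\end{prop}
\begin{proof}
We prove the corresponding statement for each $X$, by induction on the number of cells. Let $C_w$ be a cell which is open in $X$. There is the exact localization sequence \cite[Thm. 2.7]{Thomason}
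$$K'_{H,1}(X)\to K'_{H,1}(C_w)\to K'_H(X\setminus C_w)\to K'_H(X)\to K'_H(C_w)\to0.$$
Since $C_w$ is a linear representation of $H$, pull-back from $\Spec k$ to $C_w$ is an isomorphism on all equivariant $K'$-groups \cite[Thm. 4.1]{Thomason}. This pull-back factors through $X$, so the first arrow is onto and the third is injective. Moreover, $K'_H(C_w)$ is free of rank one on the restriction of $[\cO_{S_w}]$.
\end{proof}

\subsection{Demazure operators}

Let $0\leq i\leq l$. The varieties $X$ with $X=\pi_i^{-1}\pi_i(X)$ are cofinal, and for them $\pi_i:X\to\pi_i(X)$ is flat and proper. Put $D_i=\pi_i^*\pi_{i*}$ on $K'_H(X)$, where $\pi_{i*}$ is the alternating sum of the higher direct images. By flat base change these operators commute with the transition maps. They define the $\bbZ[H]$-linear {\it Demazure operator} $D_i$ on $K'_H(\cF)$.

\begin{prop}\label{prop-demazure}
One has $D_i[\cO_{S_w}]=[\cO_{S_{\max(w,ws_i)}}]$ for all $w\in W$.
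\end{prop}
\begin{proof}
Let $v<v'$ be the two elements $w$, $ws_i$, and let $Y=\pi_i(S_v)$. By (b), $S_{v'}=\pi_i^{-1}(Y)$ is a $\bP^1$-bundle over $Y$, and $S_v\to Y$ is birational. By \ref{thm-normal}, $S_{v'}$ is normal, and hence so is $Y$. Both $\cO_{S_{v'}}$ and $\cO_{S_v}$ therefore have direct image $\cO_Y$.

The fibres of $\pi_i$ have dimension one, so $R^j\pi_{i*}=0$ for $j\geq2$ and $R^1\pi_{i*}$ is right exact. The latter vanishes on $\cO_{S_{v'}}$, hence on its quotient $\cO_{S_v}$. Thus $D_i$ maps both classes to $\pi_i^*[\cO_Y]=[\cO_{S_{v'}}]$.
\end{proof}

Remark: Conversely, the formula implies \ref{thm-normal}. It forces the sheaf $\pi_i^*(\pi_{i*}\cO_{S_v}/\cO_Y)$ to have Hilbert polynomial zero, so that $\pi_{i*}\cO_{S_v}=\cO_Y$. Normality then passes from $S_v$ to $Y$ and on to $S_{v'}$.

\subsection{Iwahori-Hecke algebras}

The Hecke ring of $W$ with all parameters zero is $\sH=\bigoplus_{w\in W}\bbZ Y_w$, with
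$$Y_wY_{w'}=Y_{ww'}\quad\text{if }\ell(ww')=\ell(w)+\ell(w'),\qquad Y_{s_i}^2=Y_{s_i}.$$
It is generated by the $Y_{s_i}$, and $Y_wY_{s_i}=Y_{\max(w,ws_i)}$. For a commutative ring $A$ put $\sH_A=\sH\otimes A$. We also put $k[H]=\bbZ[H]\otimes k$ and $\bbK'_H=K'_H\otimes k$, and we omit the index $H$ when $H=1$.

\begin{thm}\label{thm-main}
Let $H\subseteq\hT$ be a closed subgroup. The $\bbZ[H]$-module $K'_H(\cF)$ has a unique right $\sH_{\bbZ[H]}$-module structure in which $Y_{s_i}$ acts as $D_i$, and
$$\Xi:\sH_{\bbZ[H]}\car K'_H(\cF),\qquad Y_w\mapsto[\cO_{S_w}]$$
is an isomorphism of right modules. So is the restriction map $\bbZ[H]\otimes_{\bbZ[\hT]}K'_{\hT}(\cF)\to K'_H(\cF)$. In particular, $\Xi$ induces an isomorphism of right modules $\sH_{k[\hT]}\simeq\bbK'_{\hT}(\cF)$, whose specialisation at $1\in\hT$ is $\sH_k\simeq\bbK'(\cF)$.
\end{thm}
\begin{proof}
The $\bbZ[H]$-linear map $\Xi$ is bijective by \ref{prop-basis}. By \ref{prop-demazure} it carries right multiplication by $Y_{s_i}$ to $D_i$. Transporting the regular module along $\Xi$ therefore gives the required structure, which is unique because the $Y_{s_i}$ generate. Restriction to $H$ preserves the Schubert classes, so under $\Xi$ it becomes the identity of $\sH_{\bbZ[H]}$. For the last sentence, take $H=\hT$ and $H=1$ and tensor with $k$.
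\end{proof}

Remark: Let $F$ be a non-archimedean local field of residue characteristic $p$, view $G$ as a Chevalley group, and let $I\subset G(F)$ be an Iwahori subgroup. The cardinality of the residue field is zero in $k$. By \cite{IM}, the convolution algebra $k[I\backslash G(F)/I]$ is therefore isomorphic to $\sH_k$, the characteristic function $\tau_w$ of $IwI$ corresponding to $(-1)^{\ell(w)}Y_w$. In these terms $\Xi$ sends $(-1)^{\ell(w)}\tau_w$ to $[\cO_{S_w}]$, as in the introduction of \cite{Schmidt}.

\begin{thebibliography}{99}

\bibitem{BeKa} A.~Berenstein and D.~Kazhdan, \emph{Geometric and unipotent crystals}, Geom. Funct. Anal., Special Volume (2000), Part I, 188--236.

\bibitem{Brion} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in: Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005, 33--85.

\bibitem{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

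\bibitem{CL} R.~Cass and J.~Louren\c{c}o, \emph{Mod $p$ sheaves on Witt flags}, preprint.

\bibitem{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{dCHL} M.~A.~de Cataldo, T.~J.~Haines and L.~Li, \emph{Frobenius semisimplicity for convolution morphisms}, Math. Z. 289 (2018), 119--169.

\bibitem{Demazure} M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 53--88.

\bibitem{Faltings} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. 5 (2003), 41--68.

\bibitem{HLR} T.~J.~Haines, J.~Louren\c{c}o and T.~Richarz, \emph{On the normality of Schubert varieties: remaining cases in positive characteristic}, arXiv:1806.11001.

\bibitem{IM} N.~Iwahori and H.~Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES 25 (1965), 5--48.

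\bibitem{Kollar} J.~Koll\'ar, \emph{Quotient spaces modulo algebraic groups}, Ann. of Math. (2) 145 (1997), 33--79.

\bibitem{KK} B.~Kostant and S.~Kumar, \emph{$T$-equivariant $K$-theory of generalized flag varieties}, J. Differential Geom. 32 (1990), 549--603.

\bibitem{Lourenco} J.~Louren\c{c}o, \emph{Distributions and normality theorems}, arXiv:2312.17121.

\bibitem{Mathieu} O.~Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de Kac-Moody g\'en\'erales}, Ast\'erisque 159--160 (1988).

\bibitem{MR} V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. (2) 122 (1985), 27--40.

\bibitem{MS} V.~B.~Mehta and V.~Srinivas, \emph{Normality of Schubert varieties}, Amer. J. Math. 109 (1987), 987--989.

\bibitem{PR} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. 219 (2008), 118--198.

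\bibitem{Schmidt} T.~Schmidt, \emph{Hecke algebras and affine flag varieties in characteristic $p$}, arXiv:1501.06055.

\bibitem{Stein} M.~R.~Stein, \emph{Surjective stability in dimension $0$ for $K_2$ and related functors}, Trans. Amer. Math. Soc. 178 (1973), 165--191.

\bibitem{Steinberg} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{Thomason} R.~W.~Thomason, \emph{Algebraic $K$-theory of group scheme actions}, in: Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. 113, Princeton Univ. Press, 1987, 539--563.

\end{thebibliography}

\end{document}
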